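\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\osc{\operatorname{osc}}
\newcommand\g{\mathfrak g}
\newcommand\K{\mathcal K}
\newcommand\B{\mathcal B}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}

\begin{document}
\title{Unbroken rotational symmetry and the energy at fixed charge in the strongly coupled quantum mechanics of Yang-Mills matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quantum mechanics of $D\ge2$ traceless hermitean $N\times N$ matrices of mass $w\ge0$ with a commutator squared potential. We prove that the lowest energy at charge $J$ under a plane rotation exceeds the ground state energy by an amount comparable to $wJ+\lambda^{1/3}\min(J,N^{1/3}J^{2/3})$, with constants that depend only on $D$. At even $J$ this energy is concave in $J$ and is attained by a gauge singlet. It follows that every planar background is invariant under $SO(D)$, at every 't Hooft coupling $\lambda$ and also for massless matrices. No adiabatic approximation, truncation or large $N$ factorization is used.
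\end{abstract}

\section{Introduction}

Matrices coupled through the square of their commutator describe the constant modes of Yang-Mills theory \cite{Luscher} and the bosonic sector of D$0$ branes \cite{BFSS}. Their large $N$ limit \cite{tHooft} is unsolved even for two matrices. The massless system is especially delicate, because its potential has flat directions and there is no small parameter.

Rodrigues and Zaidi \cite{RZ} replaced one of two matrices by its zero point energy and solved the resulting collective field theory for the other. At strong coupling they found an infrared finite density of eigenvalues and an energy $E_0\approx0.82\,N^2\lambda^{1/3}$. They proposed this as the planar solution of the massless system, and used the symmetry between the two matrices as a further input. Their reduction omits the action of the momentum of the first matrix on the oscillator vacuum of the second. It is therefore a Born-Oppenheimer approximation, which bounds the energy from below \cite{HHK}.

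Later work on the full hamiltonian has relied on the $1/D$ expansion \cite{MMM} and on numerical methods. Master field optimization \cite{MMR} finds that charged loops vanish in the background and that bound states are massive. The bootstrap \cite{HHK,LZ,Liu} gives very precise planar expectation values. In the present normalization, \cite{LZ} places $E_0/(N^2\lambda^{1/3})$ between $0.8918$ and $0.8919$, and also bounds the adjoint gap from above. It does so by factorizing multiple traces and retaining only rotationally invariant single traces. We know of no proof that rotational symmetry survives the large $N$ limit at strong coupling, or of a lower bound on the energy of charged singlets that is uniform in $N$.

In this communication we prove both for the exact hamiltonian, with any number of matrices. We also determine, up to constant factors, the energy needed to reach each charge sector.

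The starting point is an auxiliary field for the commutator, familiar from the zero dimensional model \cite{Hoppe,KKN}. Its determinant is positive, so the ideas behind the QCD inequalities of Weingarten \cite{Weingarten} and of Vafa and Witten \cite{VW} apply. Our treatment of higher charges is a bosonic counterpart of Detmold's study of multi-pion correlators \cite{Detmold}. The exponential bound of Vafa and Witten needs a bare mass, and the main work here is to dispense with it.

Section 2 introduces the hamiltonian and states the results. The auxiliary field is constructed in Section 3, and used in Section 4 to compare the charge sectors. Section 5 contains the strong coupling estimate, from which Section 6 obtains the energy at fixed charge. Section 7 treats the planar background, and Section 8 discusses what remains open.

\section{Model Hamiltonian and charged sectors}

Let $\g$ be the space of traceless hermitean $N\times N$ matrices, $N\ge2$, with inner product $\langle A,A'\rangle=\Tr AA'$. We write $|A|$ for the associated norm and $\|A\|$ for the operator norm. The map $\ad_A=i[A,\cdot\,]$ is real and antisymmetric on $\g$, with norm at most $2\|A\|$. On $L^2(\g^D)$ consider
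\be\label{H}
H=\sum_{\mu=1}^D\Big(\frac12\Tr P_\mu^2+\frac{w^2}2\Tr X_\mu^2\Big)-g_{YM}^2\sum_{\mu<\nu}\Tr[X_\mu,X_\nu]^2,\qquad \lambda=g_{YM}^2N>0 .
\ee
For $D=2$ this is the system of \cite{RZ} with the decoupled traces removed. The spectrum is discrete even at $w=0$ \cite{Simon,Luscher}. The ground state $\Psi_0$ is positive and unique, hence invariant under $SU(N)\times O(D)$. Its energy is $E_0$, and $\langle\cdot\rangle$ denotes its expectation values.

Put $Z=X_1+iX_2$. A wavefunction has charge $J$ if it is multiplied by $e^{iJ\theta}$ under $Z\to e^{i\theta}Z$. Let $E_0+\Delta_J$ be the lowest energy at charge $J$, among all representations of $SU(N)$. By reflection, $\Delta_{-J}=\Delta_J$. Throughout, $c$, $C$ and $r_0$ are positive constants that depend only on $D$.

\medskip\noindent{\bf Result A.} {\it For all $N\ge2$, $w\ge0$, $\lambda>0$ and $J\ge1$,
\be\label{A}
c\ \le\ \frac{\Delta_J}{wJ+\lambda^{1/3}\min\{J,\,N^{1/3}J^{2/3}\}}\ \le\ C .
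\ee
Every state orthogonal to the $SO(D)$ invariant states has energy at least $E_0+c(w+\lambda^{1/3})$.}

\medskip\noindent{\bf Result B.} {\it For each $N,w,\lambda$ there is a concave nondecreasing function $\gamma$ on $[0,\infty)$, with $\gamma(0)=0$, such that $\Delta_J\ge\gamma(J)$ for $J\ge1$. For even $J$ equality holds, and the energy $E_0+\Delta_J$ is attained by a gauge singlet.}

\medskip
Thus the lower bound in (\ref{A}) holds in the gauged theory for all $J$, and the upper bound does for even $J$.

We now rescale $X_\mu\to\sqrt N(2\lambda)^{-1/6}X_\mu$, and measure $H$ and $w$ in units of $(2\lambda)^{1/3}$. The hamiltonian becomes
\be\label{Hs}
H=-\frac1{2N}\nabla^2+\frac N2\Big(w^2\sum_\mu|X_\mu|^2+\sum_{\mu<\nu}\big|[X_\mu,X_\nu]\big|^2\Big),
\ee
and strong coupling means small $w$. Let $\tr=N^{-1}\Tr$.

\medskip\noindent{\bf Result C.} {\it For every noncommutative polynomial $q$ and every $O\in SO(D)$, in the rescaled variables,
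\be\label{Csym}
\Big\langle\big|\tr q(X_1,\dots,X_D)-\tr q\big((OX)_1,\dots,(OX)_D\big)\big|^2\Big\rangle\le\frac{C_q}{N^2},
\ee
where $C_q$ depends only on $q$ and $D$. Moreover, in the ground state,
\be\label{Ctail}
{\rm Prob}\Big(\max_\mu\|X_\mu\|>r\Big)\le e^{-cNr^{3/2}},\qquad r\ge r_0 .
\ee}

\section{A positive auxiliary field representation}

Let $\Phi=\exp(-\frac N2\sum_\mu|X_\mu|^2)$. By the Feynman-Kac formula, $\langle\Phi,e^{-TH}\Phi\rangle$ is an integral over paths with weight $e^{-NS/2}$, where
\[
S=\sum_\mu\big(|X_\mu(0)|^2+|X_\mu(T)|^2\big)+\int_0^T\Big(\sum_\mu\big(|\dot X_\mu|^2+w^2|X_\mu|^2\big)+\sum_{\mu<\nu}\big|[X_\mu,X_\nu]\big|^2\Big)dt .
\]
Call the normalized measure $\PP_T$. As $T\to\infty$, the law of the matrices at time $T/2$ converges to $\Psi_0^2$ in total variation.

Let $\beta(t)$ be Brownian motion in $\g$ with covariance $t/N$. Given the other matrices, each $X_\mu$ is a centred Gaussian process, and its precision (inverse covariance) is read off from $S$. Dropping positive terms shows that its increments have covariance at most that of the increments of $\beta$. Likewise $X_\mu(0)$ and $X_\mu(T)$ have covariance at most $1/N$.

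Write $X=X_1$, $Y=X_2$, $F=\ad_XY$, and condition on $X_\perp=(X_3,\dots,X_D)$. On the Sobolev space $H^1([0,T];\g)$ introduce the inner product
\[
\K(\varphi,u)=\int_0^T\big(\langle\dot\varphi,\dot u\rangle+\langle\varphi,Qu\rangle\big)dt+\langle\varphi(0),u(0)\rangle+\langle\varphi(T),u(T)\rangle ,
\]
with $Q=w^2+\sum_{\mu\ge3}\ad_{X_\mu}^{\sf T}\ad_{X_\mu}$. Expand $X=\sum x_ke_k$ and $Y=\sum y_ke_k$ in a $\K$-orthonormal basis. Then $x_k,y_k$ are independent Gaussians of variance $1/N$, reweighted by $\exp(-\frac N2\int|F|^2)$.

This weight is the average of $\exp(iN\int\langle B,F\rangle)$ over a white noise $B$ distributed as $\dot\beta$. Integrals of $B$ against $H^1$ functions are defined by integration by parts. Put
\[
\B(\varphi,u)=\int\langle\varphi,\ad_Bu\rangle\,dt,\qquad b_{kl}=\B(e_k,e_l).
\]
The matrix $b$ is real and antisymmetric. It is almost surely Hilbert-Schmidt, since the mean of $N\sum b_{kl}^2$ is $\sum_{k,l}\int|[e_k,e_l]|^2<\infty$. As $\int\langle B,F\rangle=y\cdot bx$, the weight at fixed $B$ is
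\be\label{weight}
\exp\Big(-\frac N2(|x|^2+|y|^2)+iN\,y\cdot bx\Big)=\exp\Big(-\frac N2\,\bar z\cdot(1+b)z\Big),\qquad z=x+iy .
\ee
The Gaussian formulas below follow by truncating $b$ to a finite matrix and taking the limit.

Integration over $y$ leaves the positive factor $\exp(-\frac N2|bx|^2)$. It therefore defines a probability measure for $(X_\perp,X,B)$. Given $(X_\perp,X)$, we draw $Y$ from its conditional law under $\PP_T$, independently of $B$. Call the joint measure $\PP$ and its expectation $\E$. The matrices $X_\mu$ have law $\PP_T$, and $\PP$ has three further properties.

\medskip\noindent{\bf (i)} Given $(X_\perp,B)$, the path $X$ is a centred Gaussian with precision $N(1+b^{\sf T}b)$. As a quadratic form in $u$, this precision is
\be\label{prec}
N\Big(\K(u,u)+\sup_\varphi\frac{\B(\varphi,u)^2}{\K(\varphi,\varphi)}\Big).
\ee

\noindent{\bf (ii)} {\it The field $W=B+F$ is exactly a white noise of covariance $1/N$.} To see this, fix $(X_\perp,X)$ and let $\alpha\varphi=\ad_X\varphi$, a map from $(H^1,\K)$ to $L^2$. Since $|bx|^2=|\alpha^*B|^2$, the field $B$ is a centred Gaussian with covariance $N^{-1}(1+\alpha\alpha^*)^{-1}$. The independent field $F=\alpha Y$ has covariance $N^{-1}\alpha(1+\alpha^*\alpha)^{-1}\alpha^*$. These two covariances add up to $N^{-1}$.

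\medskip\noindent{\bf (iii)} The integral of (\ref{weight}) over both $x$ and $y$ is $\det(1+b^{\sf T}b)^{-1/2}>0$. Hence a correlator of $Z$ and $\bar Z=X-iY$ under $\PP_T$ is obtained by applying Wick's theorem at fixed $(X_\perp,B)$ and then taking $\E$. The only nonzero contraction is that of $Z(t)$ with $\bar Z(s)$, and it equals $\frac2NG(t,s)$. Here $G(t,s)$ is the real operator on $\g$ for which $u=G(\cdot,s)v$ solves
\be\label{green}
\K(\varphi,u)+\B(\varphi,u)=\langle\varphi(s),v\rangle\qquad\text{for all }\varphi\in H^1 .
\ee

\medskip
Take $s=0$ and $\varphi=e^{2\theta}u$, with $\theta(t)$ real, Lipschitz and zero at $t=0$. The term $\B(\varphi,u)$ vanishes by antisymmetry of $\ad_B$. This leaves an identity of Agmon type \cite{Agmon},
\be\label{agmon}
\int_0^Te^{2\theta}\big(|\dot u|^2+\langle u,Qu\rangle+2\dot\theta\langle u,\dot u\rangle\big)dt+|u(0)|^2+e^{2\theta(T)}|u(T)|^2=\langle u(0),v\rangle .
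\ee
Whenever the integral is nonnegative, we conclude that
\be\label{decay}
\|G(0,0)\|\le1,\qquad\|G(T,0)\|\le e^{-\theta(T)} .
\ee
In particular we may take $\theta=wt$. The same argument run from the other end bounds $\|G(T,T)\|$ and $\|G(0,T)\|$ by $1$.

\section{Exact inequalities among the charged energies}

Define
\be\label{gamma}
\gamma(p)=\liminf_{T\to\infty}\Big(-\frac1T\log\E\,\|G(T,0)\|^p\Big),\qquad p\ge0 .
\ee
This function is concave by H\"older's inequality. By (\ref{decay}) it is nondecreasing and satisfies $\gamma(p)\ge wp$.

Let $\Pi$ be a polynomial in the matrix elements, of charge $J\ge1$, and consider
\[
\mathcal C(T)=\frac{\langle\Pi\Phi,e^{-TH}\Pi\Phi\rangle}{\langle\Phi,e^{-TH}\Phi\rangle}=\E\big[\Pi(T)\,\overline{\Pi(0)}\big].
\]
By the spectral theorem, $-T^{-1}\log\mathcal C(T)$ converges to the lowest excitation energy present in $\Pi\Phi$.

At time $T$ there are $J$ more factors $Z$ than $\bar Z$. Every Wick pairing therefore contains at least $J$ factors $G(T,0)$, and its other factors are bounded. The coefficients are polynomials in $X_\perp(0)$ and $X_\perp(T)$, whose moments are bounded uniformly in $T$. H\"older's inequality and $\|G(T,0)\|\le1$ now give, for each $0<\epsilon<1$,
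\[
\mathcal C(T)\le{\rm const}\cdot\big(\E\,\|G(T,0)\|^J\big)^{1-\epsilon},
\]
with a constant independent of $T$. The states $\Pi\Phi$ are dense in the sector of charge $J$, so $\Delta_J\ge\gamma(J)$.

For $J=2k$ choose the singlet $\Pi=(\Tr Z^2)^k$, and let $s_1\ge s_2\ge\dots$ be the singular values of $G(T,0)$. Wick's theorem gives
\[
\mathcal C(T)=\Big(\frac2N\Big)^{2k}\,\E\Big[\Big(\sum_i\partial_{\xi_i}^2\Big)^k\Big(\sum_is_i^2\xi_i^2\Big)^k\Big].
\]
The bracket is a homogeneous polynomial of degree $k$ in the $s_i^2$. Its coefficients are nonnegative, and it contains the term $(2k)!\,s_1^{2k}$. So $\mathcal C(T)$ lies between two $T$-independent positive multiples of $\E\|G(T,0)\|^{2k}$. The singlet $\Pi\Phi$ thus contains an eigenstate of energy exactly $E_0+\gamma(2k)$.

This proves Result B. In particular, at every $N$ and every coupling,
\be\label{ineq}
\Delta_1\ge\tfrac12\Delta_2,\qquad\Delta_J\ge\Delta_2\quad(J\ge2),\qquad\Delta_{2k+2}+\Delta_{2k-2}\le2\Delta_{2k}\quad(k\ge1).
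\ee

\section{Strong coupling estimate}

The bound $\gamma(p)\ge wp$ says nothing at $w=0$. The mechanism that replaces the mass is the following. Where the matrices have norm at most $\rho$, property (ii) makes $B$ look like white noise on time scales below $1/\rho$. This noise gives $X$ a squared mass of order $1/\rho$ in (\ref{prec}), which in turn forces $\|X\|$ well below $\rho$ when $\rho$ is large. We now make this precise, assuming $w\le1$ throughout the section.

\subsection{Three Gaussian facts}

First, if one centred Gaussian has smaller covariance than another, it gives a smaller expectation to every convex function. Indeed, the second is the first plus an independent Gaussian, and Jensen's inequality applies. We call this Gaussian comparison.

Second, $M=\sup_{t\le1}\|\beta(t)\|$ satisfies
\be\label{M}
\E\,e^{NM^2/16}\le e^{5N}.
\ee
To see this, take a $\frac14$-net of at most $81^N$ unit vectors $\xi\in\mathbb C^N$, so that $\|\beta\|\le2\max_\xi|\xi^\dagger\beta\xi|$. Each $\xi^\dagger\beta\xi$ is a real Brownian motion of variance at most $t/N$. The reflection principle gives $\E\exp(\frac N4\sup_t|\xi^\dagger\beta\xi|^2)\le3$, and $3\cdot81^N\le e^{5N}$. The proof also applies when the trace of $\beta$ is retained.

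Third, let $\Gamma_1,\dots,\Gamma_n$ be independent copies of $\beta(1)$. For $n$ larger than an absolute constant,
\be\label{expander}
\PP\Big(\sum_j|\ad_{\Gamma_j}A|^2<n|A|^2\ \text{ for some }A\in\g\Big)\le e^{-Nn/100}.
\ee
This is a quantum expander property of a known kind, and we include a proof along the lines of \cite{HT,Pisier}.

The operator $\Sigma=\sum_j\ad_{\Gamma_j}^{\sf T}\ad_{\Gamma_j}$ has mean $2n$ on $\g$. Adding traces does not change it, so we may use GUE matrices. Compare $\Sigma$ with an independent copy, and write the two families as $(U_j\pm V_j)/\sqrt2$ with $U_j,V_j$ independent. Since $V_j^{\sf T}$ has the law of $V_j$,
\[
\E\|\Sigma-2n\|\le2\,\E\Big\|\sum_j\ad_{U_j}\ad_{V_j}\Big\|\le4\,\E\Big\|\sum_jU_jV_j\Big\|+4\,\E\Big\|\sum_jU_j\otimes V_j\Big\| .
\]
Given the $U_j$, the matrix elements of $\sum U_jV_j$ between unit vectors are Gaussian with variance at most $N^{-1}\sum\|U_j\|^2$. A net argument and (\ref{M}) then bound the first term by $C\sqrt n$.

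For the second term let $\tau=\E\Tr U_1^{2N}$, which is at most $C^N$ by (\ref{M}). Every Wick pairing contributes a nonnegative amount to $\E\Tr U_{j_1}\cdots U_{j_{2N}}$. Each such moment therefore lies in $[0,\tau]$, and their sum over all indices is $n^N\tau$. Hence
\[
\E\Tr\Big(\sum_jU_j\otimes V_j\Big)^{2N}=\sum_{j_1,\dots,j_{2N}}\big(\E\Tr U_{j_1}\cdots U_{j_{2N}}\big)^2\le n^N\tau^2 ,
\]
and the second term is also at most $C\sqrt n$.

It follows that the square root of the lowest eigenvalue of $\Sigma$ has mean at least $\sqrt{2n}-C$. It is a $2$-Lipschitz function of the $\Gamma_j$. By Gaussian concentration it falls $t$ below its mean with probability at most $e^{-Nt^2/8}$, which gives (\ref{expander}).

\subsection{Regular blocks}

Fix $r\ge r_0$, with $r_0$ large, and set $L=\sqrt r$. Divide $[0,T]$ into consecutive blocks $I$ of length $L$, ignoring any remainder. Let $R_I=\max_\mu\sup_{t\in I}\|X_\mu(t)\|$.

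For a scale $\rho\ge r$, divide $I$ into $n=\lceil160L\rho\rceil$ windows $[t_j,t_j+\delta]$. Then $\delta=L/n$ satisfies $\frac1{320}\le\rho\delta\le\frac1{160}$. On window $j$ define
\[
h_j(t)=\sqrt{\frac2\delta}\,\sin\frac{2\pi(t-t_j)}\delta,\qquad\omega_j=\sup_t\Big\|\int_{t_j}^th_jW\Big\|,\qquad\osc_jX=\sup_t\|X(t)-X(t_j)\| ,
\]
and extend $h_j$ by zero. Write $W_j=\int h_jW$, and define $B_j$ and $F_j$ in the same way. Call $I$ {\it $\rho$-regular} if these four conditions hold:
\be\label{reg}
\begin{gathered}
\sum_j|\ad_{W_j}A|^2\ge n|A|^2\quad\text{for all }A\in\g,\qquad\sum_j\omega_j^2\le96n,\\
\sum_j(\osc_jX)^2\le96n\delta,\qquad\sum_j(\osc_jY)^2\le96n\delta .
\end{gathered}
\ee

Let $\mathcal S$ be a set of blocks with prescribed scales $\rho_I$, and select one of the four conditions. Then
\be\label{fail}
\PP\big(\text{that condition fails on every }I\in\mathcal S\big)\le\exp\Big(-NL\sum_{I\in\mathcal S}\rho_I\Big).
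\ee
For the first condition this follows from (ii), (\ref{expander}) and the independence of white noise on different blocks. For the second, the $\omega_j$ are independent copies of $M$, so (\ref{M}) and Markov's inequality apply. For the last two, use Gaussian comparison to replace the increments of $X$ or $Y$ by those of $\beta$ in the exponential moment. The variables $\osc_j\beta/\sqrt\delta$ are again independent copies of $M$.

\subsection{A regular block generates a mass}

Let $H_0^1(I)$ consist of the $H^1$ functions that vanish outside the interior of $I$, and put
\[
\mathcal N_I(u)=\sup\{\B(\varphi,u):\ \varphi\in H_0^1(I),\ \K(\varphi,\varphi)\le1\}.
\]
Call $I$ {\it $\rho$-massive} if, for all $u\in H^1$,
\be\label{massive}
\int_I|u|^2\le C_*\,\rho\,\Big(\int_I|\dot u|^2+\mathcal N_I(u)^2\Big).
\ee
This event depends only on $(X_\perp,B)$. We claim that, for a suitable $C_*\ge1$ depending only on $D$, {\it a $\rho$-regular block with $R_I\le\rho$ is $\rho$-massive.}

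Since $h_j$ has zero mean, $F_j=\int h_j\,(F(t)-F(t_j))\,dt$. Hence $\|F_j\|\le2\rho\sqrt\delta\,(\osc_jX+\osc_jY)$, and
\[
\sum_j\|F_j\|^2\le1536\,\rho^2\delta^2n\le n/16 .
\]
With $B_j=W_j-F_j$, the triangle inequality and (\ref{reg}) give
\be\label{Bexp}
\sum_j|\ad_{B_j}A|^2\ge\frac n4|A|^2,\qquad\sum_j\|B_j\|^2\le Cn .
\ee
We also have $\|F\|\le2\rho^2$ and $n\le C\rho^{3/2}$. The partial integrals $\sigma_j(t)=\int_{t_j}^th_jB$ therefore satisfy $\|\sigma_j(t)\|\le\omega_j+2\rho^2\sqrt\delta\le C\rho^{3/2}$.

Given $u$, let $v_j=\int h_j\ad_Bu\,dt$ and $\varphi=\sum_jh_jv_j\in H_0^1(I)$. Then $\B(\varphi,u)=\sum|v_j|^2$. On $I$ we have $Q\le C\rho^2$, and $\int\dot h_j^2=(2\pi/\delta)^2\le C\rho^2$. Thus $\K(\varphi,\varphi)\le C\rho^2\sum|v_j|^2$, and
\[
\sum_j|v_j|^2\le C\rho^2\,\mathcal N_I(u)^2 .
\]
Integration by parts gives
\[
\ad_{B_j}u(t_j+\delta)=v_j+\int_{t_j}^{t_j+\delta}\ad_{\sigma_j(t)}\dot u(t)\,dt .
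\]
By the Cauchy-Schwarz inequality and $\rho^3\delta\le\rho^2$,
\[
\sum_j|\ad_{B_j}u(t_j+\delta)|^2\le C\rho^2\Big(\mathcal N_I(u)^2+\int_I|\dot u|^2\Big).
\]
Let $\bar u$ be the mean of $u$ on $I$, so that $|u(t)-\bar u|^2\le L\int_I|\dot u|^2$. Applying (\ref{Bexp}) to $A=\bar u$ yields
\[
n|\bar u|^2\le C\rho^2\Big(\mathcal N_I(u)^2+\int_I|\dot u|^2\Big)+CnL\int_I|\dot u|^2 .
\]
Multiply this by $\delta=L/n\le1/\rho$. Since $\int_I|u|^2\le L|\bar u|^2+L^2\int_I|\dot u|^2$ and $L^2\le\rho$, we obtain (\ref{massive}).

\subsection{A massive block confines the matrix}

Condition on $(X_\perp,B)$, and suppose each $I\in\mathcal S$ is $\rho_I$-massive. The spaces $H_0^1(I)$ are mutually $\K$-orthogonal. The precision (\ref{prec}) is therefore at least
\[
N\sum_{I\in\mathcal S}\Big(\int_I|\dot u|^2+\mathcal N_I(u)^2\Big)\ge\frac N2\sum_{I\in\mathcal S}\Big(\int_I|\dot u|^2+\frac{L|\bar u_I|^2}{C_*\rho_I}\Big).
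\]
The right side is the precision of independent Gaussian processes, one on each block:
\[
\Xi_I(t)=\sqrt2\,\big(\beta(t)-\bar\beta\big)+\sqrt{2C_*\rho_I/L}\;\beta'(1).
\]
Here $\beta,\beta'$ are independent Brownian motions and $\bar\beta$ is the mean of $\beta$ on the block.

Since $L\le\rho_I/L$, we have $\sup\|\Xi_I\|\le C\sqrt{\rho_I/L}\,(M+M')$, with $M,M'$ independent and distributed as in (\ref{M}). By Gaussian comparison, the conditional expectation of $\exp(cNL\sum_I\rho_I^{-1}\sup_I\|X\|^2)$ is at most $e^{10N|\mathcal S|}$. For $r_0$ large, Markov's inequality gives
\be\label{confine}
\PP\Big(\text{every }I\in\mathcal S\text{ is }\rho_I\text{-massive and has }\sup_I\|X\|>\frac{\rho_I}2\Big)\le\exp\Big(-cNL\sum_{I\in\mathcal S}\rho_I\Big).
\ee

\subsection{Closing the estimate}

Suppose $R_I>r$ on every block of $\mathcal S$. Label each block by the scale $\rho_I\in\{2r,4r,\dots\}$ with $\rho_I/2<R_I\le\rho_I$, and by an index $\mu_I$ at which $R_I$ is attained.

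Fix the labels. The blocks carrying some one index account for at least $1/D$ of $\sum\rho_I$. We keep only those blocks, and by the permutation symmetry of $\PP_T$ we may take that index to be $1$. By Section 5.3, each retained block either violates one of the four conditions (\ref{reg}) at scale $\rho_I$, or is $\rho_I$-massive with $\sup_I\|X\|>\rho_I/2$.

There are at most $5^{|\mathcal S|}$ ways to assign these five alternatives. In each assignment, one alternative accounts for at least a fifth of the retained sum, and (\ref{fail}) or (\ref{confine}) applies to it. Summing over the labels, for $r_0$ large,
\be\label{large}
\PP\big(R_I>r\text{ for all }I\in\mathcal S\big)\le\Big(5D\sum_{k\ge1}e^{-cNL2^kr}\Big)^{|\mathcal S|}\le e^{-cNr^{3/2}|\mathcal S|}.
\ee

A block that is not $r$-massive either has $R_I>r$ or violates one of the conditions (\ref{reg}) at scale $r$. The same argument with five alternatives, now using (\ref{fail}) and (\ref{large}), gives
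\be\label{bad}
\PP\big(\text{no }I\in\mathcal S\text{ is }r\text{-massive}\big)\le e^{-cNr^{3/2}|\mathcal S|}.
\ee

Applying (\ref{large}) to the block containing $T/2$ and letting $T\to\infty$ proves (\ref{Ctail}) for $w\le1$. For $w>1$, use the inequality $|u(t)|^2\le C\int(|\dot u|^2+|u|^2)$ on a unit interval. It shows that $X_\mu(T/2)$ has conditional covariance at most $C/N$. Gaussian comparison and (\ref{M}) then give (\ref{Ctail}) in this case too.

\section{Energy at fixed charge}

\subsection{Lower bound}

Let $w\le1$ and $u=G(\cdot,0)v$, and put $\mathcal E_I=\int_I(|\dot u|^2+\langle u,Qu\rangle)$. For $\varphi\in H_0^1(I)$, equation (\ref{green}) reads $\B(\varphi,u)=-\K(\varphi,u)$. Hence $\mathcal N_I(u)^2\le\mathcal E_I$, and on an $r$-massive block $\int_I|u|^2\le2C_*L^2\mathcal E_I$.

In (\ref{agmon}) choose $\dot\theta=\kappa/L$ on the $r$-massive blocks and $\dot\theta=0$ elsewhere. On such a block,
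\[
\Big|\int_I2\dot\theta\,e^{2\theta}\langle u,\dot u\rangle\Big|\le2\kappa e^{2\kappa}\sqrt{2C_*}\;\mathcal E_I\,\min_Ie^{2\theta}.
\]
Fix $\kappa>0$ with $2\kappa e^{2\kappa}\sqrt{2C_*}\le1$. The integral in (\ref{agmon}) is then nonnegative. By (\ref{decay}), each massive block contributes a factor $e^{-\kappa}$ to the bound on $\|G(T,0)\|$.

There are $n_T=\lfloor T/L\rfloor$ blocks. By (\ref{bad}), the probability that at least half of them are not massive is at most $2^{n_T}e^{-cNr^{3/2}n_T/2}$. For $r_0$ large we obtain
\[
\E\|G(T,0)\|^p\le e^{-\kappa pn_T/2}+e^{-cNr^{3/2}n_T/4},\qquad\text{so}\qquad\gamma(p)\ge c\min\{p/\sqrt r,\ Nr\}.
\]
The choice $r=r_0\max\{1,(p/N)^{2/3}\}$ gives
\[
\gamma(p)\ge c\min\{p,\ N^{1/3}p^{2/3}\}.
\]
For $w>1$ this already follows from $\gamma(p)\ge wp$. Combining the two bounds on $\gamma$ with $\Delta_J\ge\gamma(J)$ proves the lower bound in (\ref{A}).

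The hamiltonian commutes with $SO(D)$. Every nontrivial irreducible representation of $SO(D)$ contains a vector of nonzero charge, because the conjugates of one plane rotation generate the group. This proves the second statement of Result A.

\subsection{Upper bound for $J\le N$ or $w>1$}

For a function $f$ of the matrices we use the ground state identity
\be\label{gs}
\langle f\Psi_0,(H-E_0)f\Psi_0\rangle=\frac1{2N}\big\langle|\nabla f|^2\big\rangle .
\ee
Take a unit vector $A\in\g$, and let $\ell=\Tr AZ$, $\ell_1=\Tr AX_1$ and $m_J=\langle|\ell|^{2J}\rangle$. The function $f=\ell^J$ has charge $J$, so
\[
\Delta_J\le\frac{J^2\,m_{J-1}}{N\,m_J}\le\frac{J^2}{N\,m_J^{1/J}} .
\]

Under $\PP_T$, the variable $\ell_1(T/2)$ is a mixture of centred Gaussians. This remains true as $T\to\infty$, by the continuity theorem for Laplace transforms. Jensen's inequality therefore gives $m_J\ge(2J-1)!!\,\langle\ell_1^2\rangle^J\ge(J\langle\ell_1^2\rangle/e)^J$.

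A Gaussian trial state of frequency $1+w$ shows that $E_0\le C(N^2-1)(1+w)$. By symmetry, the kinetic energy is shared equally among the $D(N^2-1)$ coordinates. The uncertainty relation then gives
\be\label{var}
\langle\ell_1^2\rangle\ge\frac c{N(1+w)} .
\ee
Hence $\Delta_J\le C(1+w)J$. This is the upper bound in (\ref{A}) when $J\le N$ or $w>1$.

\subsection{Upper bound for $J>N$ and $w\le1$}

In this regime we place the charge on one distant eigenvalue. Decompose orthogonally
\[
X_\mu=X_\mu'+\zeta_\mu A+\hat X_\mu .
\]
Here $X'_\mu$ is traceless and supported on the first $N-1$ rows and columns. The matrix $A$ is the traceless unit matrix proportional to ${\rm diag}(1,\dots,1,1-N)$, and $\hat X_\mu$ is the off diagonal part of the last row and column. For $r\ge1$ take the trial state of charge $J$
\[
\Psi=\phi(X')\;\exp\Big(-\frac{Nr}4\sum_\mu|\hat X_\mu|^2\Big)\;(\zeta_1+i\zeta_2)^J\exp\Big(-\frac{J|\zeta|^2}{2r^2}\Big),
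\]
where $\phi^2$ is the marginal density of $X'$ under $\Psi_0^2$. The function $\phi$ is $O(D)$ invariant.

By the Cauchy-Schwarz inequality, the kinetic energy of $\phi$ is at most that of $\Psi_0$. The other two factors have kinetic energies at most $CNr$ and $CJ^2/(Nr^2)$. In the state $\Psi$, the means of $|\hat X_\mu|^2$, $|\hat X_\mu|^4$ and $|\zeta|^2$ are at most $C/r$, $C/r^2$ and $Cr^2$. The mass term thus exceeds its ground state value by at most $CNw^2r^2$.

The block diagonal part of $[X_\mu,X_\nu]$ is $[X'_\mu,X'_\nu]+[\hat X_\mu,\hat X_\nu]$, and the second term has rank at most $4$. With $R=\max_\mu\|X_\mu\|$, it follows that
\[
\big|[X'_\mu,X'_\nu]\big|^2\le\big|[X_\mu,X_\nu]\big|^2+CR^4 .
\]
By (\ref{Ctail}), $\langle R^4\rangle\le C$.

In the trial state, $[\hat X_\mu,\hat X_\nu]$ has zero mean and is independent of $X'$. The off diagonal part of the commutator is $[X'_\mu+\zeta_\mu A,\hat X_\nu]+[\hat X_\mu,X'_\nu+\zeta_\nu A]$. Its mean squared norm is at most $C(1+r^2)/r$, again by (\ref{Ctail}). The quartic term thus exceeds its ground state value by at most $CNr$. Altogether,
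\be\label{trial}
\Delta_J\le C\Big(Nr+\frac{J^2}{Nr^2}+Nw^2r^2\Big).
\ee
Choose $r=\min\{(J/N)^{2/3},(J/(Nw))^{1/2}\}$, which is at least $1$. Then $\Delta_J\le C(N^{1/3}J^{2/3}+wJ)$. Restoring the units completes the proof of Result A.

\section{The planar background of massive and massless matrices}

Suppose $f$ has zero average over $SO(D)$. Then $f\Psi_0$ is orthogonal to all invariant states, and Result A with (\ref{gs}) gives
\be\label{poincare}
\big\langle|f|^2\big\rangle\le\frac C{N(1+w)}\big\langle|\nabla f|^2\big\rangle .
\ee
The difference of traces in (\ref{Csym}) has zero average. Its squared gradient is at most $N^{-1}$ times a polynomial in $R$ that depends only on $q$ and $D$. All moments of $R$ are bounded by (\ref{Ctail}), so (\ref{Csym}) follows. This completes Result C.

Invariance of expectation values is automatic at finite $N$, and it would persist in a mixture of symmetry breaking backgrounds. Equation (\ref{Csym}) rules such mixtures out. Take any sequence $N\to\infty$, allowing $w$ to vary with $N$. By (\ref{Ctail}), the random variables $\tr q(X_1,\dots,X_D)$ converge jointly in law along a subsequence. Almost surely, the limit describes operators of norm at most $r_0$. By (\ref{Csym}), their joint distribution is almost surely $SO(D)$ invariant.

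In particular $X_1$ and $X_2$ have the same planar density of eigenvalues, as was required in \cite{RZ}. Also, products of two traces in nontrivial representations of $SO(D)$, which the bootstrap discards, have expectation $O(N^{-2})$.

At $w=0$, equations (\ref{Ctail}) and (\ref{var}) give, in the original units,
\be\label{size}
c\,N^2\lambda^{-1/3}\le\langle\Tr X_\mu^2\rangle\le C\,N^2\lambda^{-1/3}.
\ee
Using the massless ground state as a trial state, we find
\[
0\le E_0(w)-E_0(0)\le CN^2w^2\lambda^{-1/3}.
\]
The infrared regulator can therefore be removed from $E_0/N^2$ uniformly in $N$.

The Born-Oppenheimer background does not share these properties. In it, $\langle\Tr X_2^2\rangle$ at $w=0$ is proportional to $\iint\phi_0(x)\phi_0(y)|x-y|^{-1}dx\,dy$, where $\phi_0$ is the continuous strong coupling density of \cite{RZ}. This integral diverges, although $\langle\Tr X_1^2\rangle$ is finite. The exact ground state is finite and symmetric in the two matrices.

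\section{Summary and discussion}

We have determined the excitation energy of every charge sector of (\ref{H}) up to constant factors, uniformly in the rank, the charge, the mass and the coupling. For massless matrices it grows linearly up to $J\sim N$, and as $N^{1/3}J^{2/3}$ beyond. The even charges obey the exact concavity relation in (\ref{ineq}). The resulting gap shows that the planar background is rotationally invariant for every $D\ge2$, which includes the bosonic BFSS model at $D=9$.

The term $Nr$ in (\ref{trial}) has the form of the linear potential of \cite{RZ}, acting between one distant eigenvalue and all the others. Our lower bound shows that no state improves on this configuration by more than a constant factor when $J>N$ and $w\lesssim\lambda^{1/3}$. A similar picture, in which one emitted D$0$ brane carries most of the angular momentum, has been found numerically in \cite{LS}.

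Several questions remain. We have not optimized the constants, and we do not sharpen the numerical value of $E_0$ found in \cite{LZ}. The argument gives no gap among $SO(D)$ invariant excitations, because their correlators contain terms with no propagator $G(T,0)$. For the same reason it does not prove that the planar background is unique, or that invariant traces factorize. By Result A, any level whose excitation energy is much smaller than $\lambda^{1/3}$ must lie in that one sector.

\end{document}
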